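\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thms}{Theorem S}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\K{{\mathbb K}}
\def\A{{\cal A}}
\def\Kt{{\widetilde K}}
\def\spann{\mathop{\rm span}}

\begin{document}

\title{The Kitai Criterion on Fr\'echet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Shkarin proved that every separable infinite dimensional Banach space
carries an operator satisfying the Kitai Criterion and asked whether
this holds for Fr\'echet spaces. We extend his theorem to a large class
of Fr\'echet spaces and show that in general the answer is negative,
for both real and complex scalars. The counterexample is a nuclear
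space on which every operator extends to a scalar plus a trace class
operator on a Hilbert space. It is indecomposable and carries no
chaotic and no frequently hypercyclic operator.
\end{abstract}

\section{Introduction}

The scalar field $\K$ is $\R$ or $\C$. We write $L(X)$ for the algebra
of continuous linear operators on a Fr\'echet space $X$, $\omega$ for
$\K^\N$, and $|\cdot|$ for Euclidean norms.

\medskip\noindent{\bf Definition 1.} An operator $T\in L(X)$ satisfies
the {\it Kitai Criterion} \cite{kitai} if there are dense sets
$D_0,D_1\subseteq X$ and a map $R:D_1\to D_1$ with $TR=I$ on $D_1$,
such that $T^k\to0$ pointwise on $D_0$ and $R^k\to0$ pointwise on
$D_1$.

\medskip\noindent{\bf Definition 2.} An operator is {\it hypercyclic}
if it has a dense orbit, and {\it chaotic} if in addition its periodic
points are dense. It is {\it frequently hypercyclic} if some orbit
visits each non-empty open set at a set of times of positive lower
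density.

\medskip

On a separable Fr\'echet space the Kitai Criterion implies topological
mixing, and hence hypercyclicity \cite{GP}. The main theorem of
\cite{shk} states that the criterion can be satisfied on every
separable infinite dimensional Banach space, and that paper ends by
asking whether the same is true of Fr\'echet spaces. We first extend
the theorem.

\begin{theorem}\label{pos}
A separable infinite dimensional Fr\'echet space $X$ carries an
operator satisfying the Kitai Criterion in each of the following cases.
\begin{itemize}
\item[\rm(a)] $X$ has no continuous norm.
\item[\rm(b)] There are $\alpha<1$ and a continuous seminorm $p$ with
the following property. For each continuous seminorm $q$ there is $C$
such that for every $n\in\N$ there are linear maps $A:\ell_2^n\to X$
and $B:X\to\ell_2^n$ with
$$
BA=I,\qquad q(Az)\leq|z|,\qquad |Bx|\leq Cn^\alpha p(x).
$$
\end{itemize}
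Condition {\rm(b)} holds if $X$ has an infinite dimensional normable
subspace. It also holds if the topology of $X$ is given by Hilbertian
seminorms and $X$ is not a Schwartz space.
\end{theorem}

Our main result shows that some hypothesis is necessary.

\begin{theorem}\label{few}
For $\K=\R$ and for $\K=\C$ there is an infinite dimensional nuclear
Fr\'echet space $X$ with a continuous norm that has the following
property. For every $T\in L(X)$ there are $\lambda\in\K$, a trace class
operator $S$ on $\ell_2$ and an injective continuous linear map
$J:X\to\ell_2$ with dense range such that $JT=(\lambda I+S)J$.
\end{theorem}

Nuclear Fr\'echet spaces are separable, so the next statement answers
Shkarin's question in the negative.

\begin{corollary}\label{cor}
No operator on the space $X$ of Theorem~\ref{few} satisfies the Kitai
Criterion, and none is chaotic or frequently hypercyclic. Every
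complemented subspace of $X$ has finite dimension or finite
codimension.
\end{corollary}

Here is how these results relate to earlier existence theorems.
Hypercyclic operators exist on all separable infinite dimensional
Banach spaces by Ansari \cite{ans} and Bernal-Gonz\'alez \cite{ber},
and on all such Fr\'echet spaces by Bonet and Peris \cite{BP}. They can
be chosen mixing; see Grivaux \cite{gri} and \cite[Chapter~8]{GP}.
Banach spaces without chaotic operators were exhibited by Bonet,
Mart\'\i nez-Gim\'enez and Peris \cite{BMP}, and Banach spaces without
frequently hypercyclic operators by Shkarin \cite{shk2}. The existence
of chaotic operators on non-normable spaces is a problem of Bonet. De
la Rosa, Frerick, Grivaux and Peris obtained chaotic and frequently
hypercyclic operators on complex Fr\'echet spaces with an unconditional
basis, and on separable ones with a continuous norm and an
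unconditional Schauder decomposition; see \cite{DFGP}. By
Corollary~\ref{cor}, this does not extend to all complex nuclear
spaces.

The proof of Theorem~\ref{pos}(b) follows the scheme of \cite{shk},
which is to transfer a weighted shift along a biorthogonal sequence. It
uses the following result.

\begin{thms}[{\cite[Theorem~1.2]{shk}}]
Let $T_we_0=0$ and $T_we_n=w_ne_{n-1}$ on $\ell_1$, where $(w_n)$ is
bounded and $\liminf_n(n!\,|w_1\cdots w_n|)^{1/n}>0$. Then $I+T_w$
satisfies the Kitai Criterion.
\end{thms}

The construction for Theorem~\ref{few} is combinatorial. Its basic
device is to favour different directions of a small subspace in three
ranges of seminorms. This idea goes back to the nuclear spaces without
a basis of Mityagin and Zobin and of Djakov and Mityagin \cite{DM}.
Here it is applied recursively, to every functional and for all choices
of the three ranges.

Section~\ref{s2} proves Theorem~\ref{pos}. Section~\ref{s3} proves
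Theorem~\ref{few} and Corollary~\ref{cor}, and Section~\ref{s4}
contains some remarks.

\section{Spaces on which the criterion can be satisfied}\label{s2}

\subsection{Spaces without a continuous norm}

If $X$ has no continuous norm, then $X\cong\omega\times Y$ for some
Fr\'echet space $Y$ by a theorem of Bessaga and Pe\l czy\'nski
\cite{BeP}. If $Y$ is finite dimensional or isomorphic to $\omega$,
then $X\cong\omega$ and the backward shift satisfies the criterion.

Otherwise a lemma of Bonet and Peris \cite{BP} provides a null sequence
$(x_n)_{n\geq1}$ with dense span in $Y$ and equicontinuous functionals
$f_n$ such that $f_n(x_m)=0$ for $n\neq m$ and $0<f_n(x_n)<1$. Put
$$
T(u,y)=\Bigl((u_2,u_3,\dots),\
u_1x_1+\sum_{n\geq1}2^{-n}f_n(y)x_{n+1}\Bigr).
$$
For the unit vectors $e_n$ of $\omega$ we have $Te_{n+1}=e_n$ and
$Te_1=x_1$, while $Tx_n=w_nx_{n+1}$ with $0<w_n<1$. Thus $T$ is a
bijection of the dense span of all $e_n$ and $x_n$. On this span
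$T^k\to0$ and $T^{-k}\to0$ pointwise, because $x_n\to0$ and $e_n\to0$.
This proves Theorem~\ref{pos} in case (a).

\subsection{Proof of Theorem~\ref{pos}}

Assume (b). By (a) we may suppose that $p$ is a norm and that the
topology is given by norms $p=q_1\leq q_2\leq\cdots$. Fix
$\beta\in(\alpha,1)$. If $m(k)\to\infty$ slowly enough, then there is
$C$ such that for each $k\in\N$ we have maps $A_k,B_k$ as in (b), with
$n=2^{k+3}$ and
$$
q_{m(k)}(A_kz)\leq|z|,\qquad |B_kx|\leq C2^{\beta k}p(x).
$$

We build a biorthogonal system by adding, at the $k$th step, a block of
$2^k$ pairs and one extra pair. Fewer than $2^{k+1}$ pairs $(x,f)$
precede this step. So there are orthonormal $h_1,\dots,h_{2^k}$ with
$f(A_kh_i)=0$ and $h_i\perp B_kx$ for all of them. The $k$th block
consists of the pairs $(A_kh_i,\langle B_k\,\cdot\,,h_i\rangle)$. Next
choose $z_k\neq0$ with $q_k(z_k)\leq1$, annihilated by all functionals
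chosen so far, such that the span of the vectors now contains the $k$th
term of a fixed dense sequence. Since $p$ is a norm, there is a
$p$-continuous functional $g_k$ that equals $1$ at $z_k$ and vanishes
on the earlier vectors. The resulting vectors form a bounded set with
dense span.

Choose $0<\varepsilon_i\leq1$ with $\varepsilon_i|g_i|\leq2^{-i}p$, and
$k_1<k_2<\cdots$ with
$\varepsilon_1\cdots\varepsilon_i\geq2^{-k_i}$. List the blocks in
order and insert $(z_i,g_i)$ right after block $k_i$. This gives a
sequence $(x_n,f_n)_{n\geq0}$. Let $w_n=2^{-k}$ if $x_n$ is in block
$k$, and $w_n=\varepsilon_i$ if $x_n=z_i$. For $n\geq1$ we have
$w_n\geq1/(3n)$ in the first case and $n\geq k_i$ in the second. Hence
$n!\,w_1\cdots w_n\geq6^{-n}$.

Consider $Tx=\sum_{n\geq1}w_nf_n(x)x_{n-1}$, summed block by block. The
terms with both $x_n$ and $x_{n-1}$ in block $k$ have a sum of
$q_{m(k)}$-norm at most $C2^{(\beta-1)k}p(x)$. In each remaining term
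the coefficient of $x_{n-1}$ is bounded by $C2^{(\beta-1)k}p(x)$ if
$x_n$ opens block $k$, and by $2^{-i}p(x)$ if $x_n=z_i$. So
$T\in L(X)$.

The map $J:\ell_1\to X$, $Je_n=x_n$, is continuous and injective, has
dense range, and satisfies $(I+T)J=J(I+T_w)$. By Theorem~S, $I+T_w$
satisfies the Kitai Criterion with some $D_0,D_1,R$. Then $I+T$
satisfies it with $JD_0$, $JD_1$ and $JRJ^{-1}$.

In both situations named at the end of the theorem there is $p$ such
that, for every $q$ and some $C=C(q)$, the space $X$ has subspaces $Y$
of every finite dimension $n$ on which $p$ is a norm and $q\leq Cp$.
(In the second situation, use that a non-compact operator between
Hilbert spaces is bounded below on an infinite dimensional subspace.)
John's theorem gives a Euclidean norm $|\cdot|\geq p$ on $Y$ and a
decomposition $I=\sum c_i\langle\cdot,u_i\rangle u_i$ with $c_i>0$,
$\sum c_i=n$ and $|\langle\cdot,u_i\rangle|\leq p$. Extend these
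functionals to functionals $\varphi_i$ on $X$ with
$|\varphi_i|\leq p$. Then $B=\sum c_i\varphi_i(\cdot)u_i$ is the
identity on $Y$, and
$|Bx|^2\leq\sum c_i|\varphi_i(x)|^2\leq np(x)^2$. After rescaling, this
is (b) with $\alpha=1/2$. \qed

\section{A nuclear space with few operators}\label{s3}

We shall construct a vector space $F$ with a countable basis, whose
elements we call {\it letters}, and a sequence of {\it steps}
$(y_t,\ell_t)\in F\times\N$, $t\in\N$. We call $t$ the {\it time} and
$\ell_t$ the {\it level} of the step, and put
$$
F_N(t)=\spann\{y_s:s\leq t,\ \ell_s\leq N\}.
$$
The space $X$ will consist of the linear functionals $x$ on $F$ for
which all the quantities $\sup_{\ell_t\leq N}|x(y_t)|/R_t$ are finite,
where $R_t$ grows very fast. Up to small errors, the transpose of any
operator on $X$ will then map $F_N(t)$ into $F_{K(N)}(t)$ for some
function $K$. Most of the work is the linear algebra of such maps.

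\subsection{Runs and generations}

Fix $L\in\N$. A {\it run} $u$ with {\it vector} $y=y_u$ and {\it
target} $\ell\leq L$ is a finite list of steps, defined by downward
induction on $\ell$. For each triple of integers $\ell<p<q<r\leq L$,
introduce two new letters $a$ and $b$, of {\it levels} $\ell+1$ and $p$
respectively, and put
$$
c=y-a-b.
$$
Take three runs with vectors $a,b,c$ and targets $\ell+1,p,q$
respectively. We denote these runs also by $a,b,c$. They form a {\it
branch} $\gamma$ with {\it parent} $u$ and parameters
$(p_\gamma,q_\gamma,r_\gamma)=(p,q,r)$.

The run $u$ consists of the {\it phases} $m=L,L-1,\dots,\ell$, in this
order. Phase $m$ consists of the following, in the order listed:
\begin{itemize}
\item the step $(y,m)$;
\item the $c$-runs of the branches of $u$ with $r_\gamma=m$;
\item the $b$-runs of the branches of $u$ with $q_\gamma=m$;
\item the $a$-runs of the branches of $u$ with $p_\gamma=m$, arranged
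so that $q_\gamma$ is non-decreasing.
\end{itemize}
In particular, the runs of one branch occur in the order $c,b,a$.

Fix a map $j\mapsto(j',j'')$ on $\N$ with $1\leq j''\leq j'\leq j$ that
takes each value $(m',m'')$ with $1\leq m''\leq m'$ infinitely often.
The sequence of steps is divided into finite {\it generations}.
Generation $0$ introduces one letter $v$, of level $2$, and consists of
the step $(v,2)$. The runs of generation $g\geq1$ are built with
$L=L_g=g+10$.

The letters of level $j$ introduced in a generation form its {\it class
$j$}. Generation $g$ treats the non-empty classes of generation $g-1$
in increasing order of $j$. The treatment of class
$j=\{v_1,\dots,v_k\}$ has three {\it stages}, each a succession of $k$
runs:
$$
\begin{array}{c|c|c|c}
\text{stage}&\text{vectors of the runs}&\text{source}&\text{target}\\
\hline
1&v_1,\ v_2,\ \dots,\ v_k&j&j'\\
2&v_k,\ v_{k-1},\ \dots,\ v_1&j'&j''\\
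3&v_1+\dots+v_k,\ v_2,\ \dots,\ v_k&j''&1
\end{array}
$$
These runs are called {\it roots}. The {\it source} is the level that
the class has reached before the stage. This completes the definition
of $F$ and of the steps.

Let $t_g$ be the last time of generation $g$. Let $F^g$ be the span of
the letters of generations $\leq g$, and let $J_n^g$ be the span of
$F^{g-1}$ and the letters of generation $g$ of level $\leq n$. By
induction, a run of generation $g$ with target $\ell$ has its vector in
$J^g_\ell$, and the coordinates of this vector are $0$ or $\pm1$. Hence
\begin{equation}\label{end}
F_n(t_g)=J_n^g,\qquad \bigcup_tF_1(t)=F.
\end{equation}
For $g\geq1$ the classes $2,\dots,L_g-2$ of generation $g$ are
non-empty. Moreover,
\begin{equation}\label{one}
\text{a step $(y,m)$ of generation $g\geq1$ with $m<L_g$ is preceded by
the step $(y,m+1)$.}
\end{equation}

The {\it height} $h_t(u)$ is the number of the last phase of $u$ begun
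by time $t$, and is $\infty$ if $u$ has not begun. A run is {\it
active} at time $t$ if it contains the $t$th step. The active runs form
a chain that starts with a root and has strictly increasing targets.
For $s$ in generation $g\geq1$ put
$$
O_N(s)=J_N^{g-1}+\spann\{y_u:u\text{ is a root of generation }g,\
h_s(u)\leq N\}\subseteq F^{g-1}.
$$

\subsection{Strands}

Fix $g\geq1$ and $n\in\N$. Consider a branch $\gamma$ of generation $g$
whose parent has target less than $n$. Its {\it strands} are the
vectors $b$ and $c$ if $p_\gamma\leq n$, and the vector $a$ if
$p_\gamma>n$. Their {\it heights} at time $s$ are
\begin{gather*}
H_s(b)=h_s(b),\qquad H_s(c)=\min\{h_s(c),h_s(a)\},\\
H_s(a)=\min\bigl\{\max\{q_\gamma,h_s(b)\},h_s(a)\bigr\}.
\end{gather*}
The {\it first run} of a strand is $b$ for the strands $a$ and $b$, and
is $c$ for the strand $c$.

\begin{lemma}\label{split}
The strands form a basis of a complement of $F^{g-1}$ in $J_n^g$. For
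$N\geq n$ and $s$ in generation $g$,
$$
J_n^g\cap F_N(s)=O_N(s)\oplus\spann\{e:e\text{ is a strand},\
H_s(e)\leq N\}.
$$
In particular, taking $n=1$, we have $F^{g-1}\cap F_N(s)=O_N(s)$ for
all $N$.
\end{lemma}

\begin{proof}
Call a run of generation $g$ {\it low} if its height at time $s$ is at
most $N$. Then $F_N(s)$ is spanned by $J_N^{g-1}$ and the vectors of
the low runs. In each branch $\gamma$, with parent $u$, we select two
of the vectors $a,b,c$ and mark some of the selected ones. Since
$a+b+c=y_u$, any such selection gives a basis of $F^g$ modulo
$F^{g-1}$.

If $p_\gamma\leq n$, select $b$ and $c$. Mark $b$ if $b$ is low, and
mark $c$ if $c$ or $a$ is low. Note that if $a$ is low, then it has
begun, so $u$ and $b$ are low because $p_\gamma\leq N$.

If $p_\gamma>n$, select $a$ and $c$ when $c$ is low and $b$ is not, and
select $a$ and $b$ otherwise. Mark the selected vectors whose runs are
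low, and mark $a$ also when $b$ and $c$ are both low. Note that $b$ and
$c$ are both low exactly when $\max\{q_\gamma,h_s(b)\}\leq N$. In that
case $u$ has reached phase $q_\gamma$ and is low too.

In both cases the marked vectors lie in $F_N(s)$. The vector of a low
run of $\gamma$ is either marked, or equals $y_u$ minus two marked
vectors with $u$ low. Induction starting from the roots shows that
$F_N(s)$ is the direct sum of $O_N(s)$ and the span of the marked
vectors.

The strands are selected and lie in $J_n^g$. Their number is the number
of letters of generation $g$ of level at most $n$, so they are a basis
of $J_n^g$ modulo $F^{g-1}$. Finally, a strand $e$ is marked exactly
when $H_s(e)\leq N$.
\end{proof}

By the {\it old component} of an element of $J_n^g$ we mean its
component in $F^{g-1}$ along the strands.

\subsection{Invariant subspaces}

Give $F$ the inner product in which the letters are orthonormal. Fix a
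strictly increasing $K:\N\to\N$ with $K(N)>N$. Given $N_0\in\N$, let
$\A(t)$ be the space of linear maps $A:F\to F$ such that
$$
AF_N(s)\subseteq F_{K(N)}(s)\qquad\text{for all $s\geq t$ and
$N\leq N_0$}.
$$
Note that $\A(t)\subseteq\A(t+1)$. Our goal is the following
proposition.

\begin{proposition}\label{alg}
For every $K$ there are $N_0,\nu,\tau\in\N$ and an increasing sequence
of subspaces $G(t)$, $t\geq\tau$, with union $F$ and with
$G(t+1)\subseteq F_{N_0}(t)$, such that the following hold for
$t\geq\tau$ and $A\in\A(t)$.
\begin{itemize}
\item[\rm(i)] $G(t)$ and $G(t+1)$ are invariant under $A$.
\item[\rm(ii)] Each generation after that of $t$ has letters of level
$\nu$, and $\langle Av,v\rangle$ has the same value $\lambda(A)$ for
all these letters $v$.
\item[\rm(iii)] $A-\lambda(A)I$ is nilpotent on $G(t+1)/G(t)$.
\end{itemize}
\end{proposition}

The value of $N_0$ will be specified in Subsection~\ref{eig}. Until the
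proposition is proved, all times lie in generations $g\geq2$ with
$L_{g-1}\geq N_0+2$. Call $j$ {\it special} if
$$
K(1)<j'',\qquad K(j'')<j',\qquad K(j')<j.
$$

\begin{lemma}\label{class}
Let $A\in\A(t)$, $t\leq t_g$ and $K(1)\leq j\leq N_0$. Then $J_j^g$ is
invariant under $A$. If $j$ is special, then $A$ acts on
$J_j^g/J_{j-1}^g$ as a scalar.
\end{lemma}

\begin{proof}
By (\ref{end}), $AJ_j^g\subseteq F^g$. So Lemma~\ref{split} gives
$A(J_j^g\cap O_N(s))\subseteq O_{K(N)}(s)$ for $s$ in generation $g+1$
and $N\leq N_0$. When $s$ ends the treatment of class $j$, we have
$O_1(s)=O_{K(1)}(s)=J_j^g$. Thus $J_j^g$ is invariant.

Let $j$ be special, and let $s$ end a root in a stage of class $j$ with
target $m$. The source of the stage exceeds $K(m)$. Hence
$O_m(s)=O_{K(m)}(s)$ is the span of $J_{j-1}^g$ and the vectors used so
far in this stage, and this span is invariant. The first two stages
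show that $A$ is diagonal on $J_j^g/J_{j-1}^g$ in the basis
$v_1,\dots,v_k$. The third shows that $v_1+\dots+v_k$ is an
eigenvector there.
\end{proof}

The next lemma shows that the loss of levels does not accumulate under
iteration. Let $t$ be in generation $g$, let $j$ be the class being
treated at time $t$, and fix $n$. The {\it critical levels} are
$j,j',j''$, the heights at time $t$ of the first $n$ active runs, and
the parameters $q_\gamma$ of the branches to which these runs belong.
There are at most $2n+3$ of them. An active run in a branch that has
strands is among the first $n$, since its parent has target less than
$n$. Below, $K^i$ denotes the $i$th iterate of $K$.

\begin{lemma}\label{climb}
Let $n\geq K(1)$, $Q\geq K(n)$ and $K^{nQ+1}(Q)\leq Q'\leq N_0$.
Suppose that no critical level lies in $(Q,Q']$. Then there is a set
$\Sigma$ of strands, containing all strands $e$ with $H_t(e)\leq Q$,
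such that
$$
V=O_Q(t)\oplus\spann\Sigma
$$
is contained in $F_{Q'}(t)$ and is invariant under $\A(t)$.
\end{lemma}

\begin{proof}
Call a strand $e$ {\it waiting} if $Q<H_t(e)\leq Q'$. Let $\gamma$ be
its branch and $u$ the parent. Each run of $\gamma$ has infinite
height, has critical height, or is finished. The formulas for $H_t$
therefore show that $e$ is of type $a$ or $c$, that its first run has
begun, that the $a$-run is not finished, and that $H_t(e)=q_\gamma$.
The $a$-run is not active, since $q_\gamma$ is not critical. Thus the
$a$-run has not begun, and $u$ is active.

We claim that $p_\gamma\leq Q$. For type $c$ this holds because
$p_\gamma\leq n$. For type $a$ the $b$-run has begun, so
$p_\gamma\leq h_t(u)\leq q_\gamma\leq Q'$. Since $h_t(u)$ is critical,
it is at most $Q$, and the claim follows.

Group the waiting strands according to the pair $(u,p_\gamma)$. There
are at most $nQ$ groups. The $a$-runs of the waiting strands have not
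begun and have active parents. Hence they are pairwise disjoint, and
those of different groups do not interlace. Within a group they occur
in non-decreasing order of $q_\gamma=H_t(e)$. Number the groups
$\Gamma_1,\Gamma_2,\dots$ so that $\Gamma_1$ has the latest $a$-runs,
$\Gamma_2$ the next latest, and so on. Let $\Sigma$ consist of the
strands with $H_t(e)\leq Q$ and, for each $i$, the strands
$e\in\Gamma_i$ with $H_t(e)\leq K^i(Q)$.

Let $A\in\A(t)$. We have $V\subseteq J_n^g\cap F_{K^{nQ}(Q)}(t)$, so
$AV\subseteq J_n^g\cap F_{Q'}(t)$ by Lemma~\ref{class}. We check the
strand components and the old components separately, using
Lemma~\ref{split}.

If $y\in J_n^g\cap F_Q(t)$, then the strands occurring in $Ay$ have
height at most $K(Q)$ at time $t$, so they belong to $\Sigma$. Now let
$e\in\Gamma_i\cap\Sigma$, and let $e'$ be a waiting strand occurring in
$Ae$. Then $H_t(e')\leq K^{i+1}(Q)$. At the end $s$ of the $a$-run of
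$e$ we have $e\in F_n(s)$, so $H_s(e')\leq K(n)\leq Q$. Hence the
$a$-run of $e'$ is not later than that of $e$. Either $e'\in\Gamma_i$
and $H_t(e')\leq H_t(e)$, or $e'\in\Gamma_{i'}$ with $i'>i$. In both
cases $e'\in\Sigma$.

The old component of an element of $AV$ lies in $O_{Q'}(t)$. If $j>Q'$,
this space equals $O_Q(t)$, because $j'$, $j''$ and the height of the
active root are critical. Otherwise $j\leq Q$. Let $s\geq t$ be the end
of the treatment of class $Q$. Then $V\subseteq F_n(s)$, so the old
component lies in $O_{K(n)}(s)=J_Q^{g-1}=O_Q(t)$.
\end{proof}

Given $N$, put $n=\max\{N,K(1)\}$, $Q_0=K(n)$,
$Q_{i+1}=K^{nQ_i+1}(Q_i)$ and $\Kt(N)=Q_{2n+4}$. The function $\Kt$ is
non-decreasing and depends only on $K$. At any time, one of the
intervals $(Q_i,Q_{i+1}]$, $0\leq i\leq2n+3$, is free of critical
levels. Lemma~\ref{climb} therefore gives the following.

\begin{corollary}\label{hull}
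If $\Kt(N)\leq N_0$, then for every $t$ there is an $\A(t)$-invariant
subspace between $F_N(t)$ and $F_{\Kt(N)}(t)$.
\end{corollary}

\subsection{Eigenvalues}\label{eig}

For each $w\in\N$ choose a special number $p(w)$, increasing in $w$,
with $p(w)''\geq w$ and $p(w)>\Kt(w+1)$. Put
$$
q(w)=\Kt(p(w))+1,\qquad r(w)=\Kt(q(w))+1,
$$
and write $r^i$ for the iterates of $r$. We shall use the following
observation.
\begin{itemize}
\item[$(*)$] If $j\geq r^3(w_0)$, then for some
$w\in\{w_0,r(w_0),r^2(w_0)\}$ one of the stages of class $j$ has target
at most $w$ and source at least $r(w)$.
\end{itemize}
Indeed, take the third stage if $j''\geq r(w_0)$. Failing that, take
the second if $j'\geq r^2(w_0)$, and otherwise the first.

Now we fix the constants. Put
\begin{gather*}
n_0=r^4(1),\qquad M_0=\max\{K(n_0),r^3(n_0)\},\\
M_{i+1}=\max\{K^{n_0M_i+1}(M_i),r(M_i)\},\\
P=M_{2n_0+4},\qquad N_0=\Kt(P)+1,\qquad\nu=p(1).
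\end{gather*}

Let $A\in\A(t)$ and $\mu\in\K$. By Lemma~\ref{class}, $F$ is an
increasing union of finite dimensional invariant subspaces. So
$F=F'\oplus F''$ with invariant summands, where $A-\mu I$ is locally
nilpotent on $F'$ and bijective on $F''$. Let $E=E_\mu$ be the
projection onto $F''$ along $F'$. On each finite dimensional invariant
subspace, $E$ is a polynomial in $A$. By Corollary~\ref{hull},
\begin{equation}\label{E}
EF_N(s)\subseteq F_{\Kt(N)}(s)\qquad(s\geq t,\ N\leq P).
\end{equation}

\begin{lemma}\label{over}
Write $p,q,r$ for $p(w),q(w),r(w)$, and assume that $r\leq P$. Let $u$
be a run of generation $g$ with target at most $w$ and $h_t(u)\geq r$,
and let $s_m$ be the last time of its phase $m$. If
$EJ_p^g\subseteq J_n^g$ for some $n<p$, then
$$
Ey_u\in\sum_{m\in\{p,q,r\}}J_n^g\cap F_{m-1}(s_m).
$$
Suppose in addition that $u$ is a root in a stage of class $j$ with
source at least $r$. Then the old component of $Ey_u$ lies in the span
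of $J_{j-1}^{g-1}$ and the vectors of the earlier roots of this stage.
\end{lemma}

\begin{proof}
Write $y_u=a+b+c$, using the branch of $u$ with parameters $(p,q,r)$.
All three terms lie in $J_p^g$, and $a\in F_{w+1}(s_p)$,
$b\in F_p(s_q)$, $c\in F_q(s_r)$. Since $t\leq s_r\leq s_q\leq s_p$,
the first claim follows from (\ref{E}). For the second, apply
Lemma~\ref{split}. Each $O_{m-1}(s_m)$ lies in the stated span, because
$h_{s_m}(u)=m$ and the source is at least $m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{alg}]
Let $A\in\A(t)$. For $g$ with $t\leq t_g$, let $\mu_g$ be the scalar by
which $A$ acts on $J_\nu^g/J_{\nu-1}^g$. It equals
$\langle Av,v\rangle$ for each letter $v$ of level $\nu$ in generation
$g$.

\medskip\noindent{\it Step 1. If $t\leq t_g$ and $j\leq N_0$ is special
with $j''\geq r(1)$, then $A$ acts on $J_j^g/J_{j-1}^g$ as
$\mu_{g+1}$.}

For $E=E_{\mu_{g+1}}$ we have
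$EJ_\nu^{g+1}\subseteq J_{\nu-1}^{g+1}$. Apply Lemma~\ref{over} in
generation $g+1$, with $w=1$ and $n=\nu-1$, to the first root $u$ of
the third stage of class $j$. Since $Ey_u\in J_j^g$, this vector is its
own old component, so $Ey_u\in J_{j-1}^g$. Thus $E$ is not the identity
on $J_j^g/J_{j-1}^g$, and the scalar given by Lemma~\ref{class} must be
$\mu_{g+1}$.

\medskip\noindent{\it Step 2. If $t\leq t_g$, then
$\mu_{g+1}=\mu_{g+2}$, and $E=E_{\mu_{g+2}}$ satisfies}
\begin{equation}\label{low}
EJ_{N_0}^g\subseteq J_{n_0}^g.
\end{equation}

By Step 1, $EJ_{p(w)}^{g+1}\subseteq J_{p(w)-1}^{g+1}$ for
$w\in\{r(1),r^2(1),r^3(1)\}$. Let $n_0<j\leq N_0$, and choose a stage
of class $j$ by $(*)$ with $w_0=r(1)$. Lemma~\ref{over}, applied in
generation $g+1$ with $n=p(w)-1$, shows that $E$ is strictly triangular
on $J_j^g/J_{j-1}^g$ in the basis given by this stage. As $E$ is
idempotent, it vanishes on this quotient, and (\ref{low}) follows. For
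$j=p(n_0)$, Step 1 says that $A$ acts on the quotient as $\mu_{g+1}$.
Hence $\mu_{g+1}=\mu_{g+2}$.

\medskip

This proves (ii). From now on $g$ is the generation of $t$ and
$E=E_{\lambda(A)}$.

\medskip\noindent{\it Step 3. $EJ_{N_0}^g\subseteq F_P(t)$.}

Take $n=n_0$ and an interval $(Q,Q']=(M_i,M_{i+1}]$, with
$0\leq i\leq2n_0+3$, that is free of critical levels. Let $V$ and
$\Sigma$ be given by Lemma~\ref{climb}. By (\ref{low}) and $E^2=E$, it
suffices to show that $E$ vanishes on $J_n^g/V$. The rank of an
idempotent equals its trace. So it is enough to find a basis of
$J_n^g/V$ in which all diagonal entries of $E$ are zero. Our basis
consists of the strands outside $\Sigma$ and of vectors of roots that
form a basis of $F^{g-1}/O_Q(t)$.

We first choose the roots. Let $j$ be the class being treated at time
$t$. For each non-empty class $k>\max\{j,Q\}$, take all roots of a
stage given by $(*)$ with $w_0=n$. None of them has begun. If
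$j\leq Q$, then $O_Q(t)=J_Q^{g-1}$ and nothing more is needed.

Otherwise $j>Q'$. Since $j'$ and $j''$ are critical, one stage of class
$j$ has source greater than $Q'$ and target at most $Q$. Its roots of
height at most $Q$ span $O_Q(t)$ together with $J_{j-1}^{g-1}$. We take
its other roots. Their heights exceed $Q'\geq r(Q)$, and for them we
put $w=Q$. By (\ref{low}) and the last assertion of Lemma~\ref{over},
the diagonal entry at each chosen root is zero.

Now let $e\notin\Sigma$ be a strand, so that $H_t(e)>Q$. Let $\gamma$
be its branch and $y$ the vector of the parent. We choose a run $u$ and
a number $w$, and use the notation of Lemma~\ref{over}.

{\it Case 1: $e=b$ or $q_\gamma\leq Q$.} Let $u$ be the first run of
$e$, and let $w=Q$. The target of $u$ is at most $Q$ and $h_t(u)>Q$. So
$h_t(u)$ is infinite or critical, and hence exceeds $Q'\geq r(w)$. If
$e$ is $b$ or $c$, then $e=y_u$. If $e=a$, then $e+y_u=y-c$, and both
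$y$ and $c$ have reached level $q_\gamma\leq w$ before $u$ begins.

{\it Case 2: $e\neq b$ and $q_\gamma>Q$.} Let $u$ be the $a$-run of
$\gamma$, and let $w=n$. The target of $u$ is at most $n$, and
$h_t(u)>Q\geq r(w)$. If $e=a$, then $e=y_u$. If $e=c$, then
$e+y_u=y-b$, and both $y$ and $b$ have reached level $p_\gamma\leq w$
before $u$ begins.

In both cases $e\pm y_u\in F_w(s_r)$ for one choice of sign, and the
formulas for heights give $H_{s_m}(e)=m$ for $m\in\{p,q,r\}$. By
(\ref{E}), (\ref{low}) and Lemma~\ref{over},
$$
Ee\in\sum_{m\in\{p,q,r\}}J_n^g\cap F_{m-1}(s_m).
$$
By Lemma~\ref{split}, the strand $e$ occurs in no element of these
three spaces. So its diagonal entry is zero, and Step 3 is complete.

\medskip

Finally, let $G(t)$ be the smallest $\A(t)$-invariant subspace
containing $F_P(t)$. These subspaces increase to $F$ and satisfy (i).
By Corollary~\ref{hull}, (\ref{one}) and (\ref{end}),
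$$
G(t+1)\subseteq F_{\Kt(P)}(t+1)\subseteq F_{N_0}(t)\subseteq J_{N_0}^g.
$$
Step 3 now gives $EG(t+1)\subseteq G(t)$, which is (iii).
\end{proof}

\subsection{Proof of Theorem~\ref{few}}

For $f\in F$ let $\hat f=\langle\cdot,f\rangle$. These functionals form
the span $F^\circ$ of the coordinate functionals. For $x\in F^\circ$
let $|x|_1$ be the sum of $|x(v)|$ over all letters $v$, so that
$|x(y_t)|\leq|x|_1$ for every $t$. The next lemma replaces approximate
solutions of the conditions defining $\A(t)$ by exact ones.

\begin{lemma}\label{approx}
For each $t$ there is a constant $c_t$ with the following property. Let
$g$ be the generation of $t$, let $K(N_0)\leq t$, and let $M$ be a
linear functional on $F\otimes F^\circ$. Suppose that
$|M(y_i\otimes x)|\leq\varepsilon|x|_1$ whenever
\begin{equation}\label{constr}
s\geq\max\{i,t\},\quad\ell_i\leq N\leq N_0,\quad x\in F^\circ,\quad
x|_{F_{K(N)}(s)}=0.
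\end{equation}
Then there is $A\in\A(t)$ with
$$
|M(y\otimes\hat f)-\langle Ay,f\rangle|\leq c_t\varepsilon|y||f|
\qquad(y,f\in F^{g+2}).
$$
\end{lemma}

\begin{proof}
Let $Z$ be the span of the tensors $y_i\otimes x$ in (\ref{constr}).
Let $U$ be the finite dimensional span of the tensors $y\otimes\hat f$
with $y,f\in F^{g+2}$, equipped with its Euclidean norm. Expanding a
basis of $U\cap Z$ in the generators of $Z$, we see that $M$ has norm
at most $c\varepsilon$ on $U\cap Z$. Here $c$ depends only on $t$,
$N_0$ and $K(1),\dots,K(N_0)$. For a given $t$ there are only finitely
many such data, so we can take $c=c_t$.

Hence $M|_U$ is within $c_t\varepsilon$ of a functional on $U$ that
vanishes on $U\cap Z$. Extend the latter to a functional $\Lambda$ on
$F\otimes F^\circ$ that vanishes on $Z$. Let $y\in F_N(s)$ with
$s\geq t$ and $N\leq N_0$. Then $\Lambda(y\otimes x)$ depends only on
the restriction of $x$ to $F_{K(N)}(s)$, so it equals $x(Ay)$ for a
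unique $Ay\in F_{K(N)}(s)$. By (\ref{end}), this defines a map
$A\in\A(t)$.
\end{proof}

Enlarge the constants so that they increase,
$c_t\geq100+t+\dim F^{g+2}$, and for all $N$ each $y\in F_N(t)$ is a
combination of the $y_i$ with $i\leq t$ and $\ell_i\leq N$ whose
coefficients have sum of moduli at most $c_t|y|$. Put
$$
R_1=1,\qquad R_{t+1}=(c_tR_t)^{c_t^2}.
$$
The ratios $R_t/R_{t+1}$ decrease and are summable. Let $X$ be the
space of linear functionals $x$ on $F$ such that
$$
\|x\|_N=\sup\{|x(y_t)|/R_t:\ell_t\leq N\}<\infty\qquad\text{for all }N.
$$
By (\ref{end}) these are norms, and they make $X$ a Fr\'echet space. It
contains $F^\circ$, with $\|x\|_N\leq|x|_1$ for $x\in F^\circ$. Also,
\begin{equation}\label{crude}
|x(y)|\leq c_tR_t|y|\,\|x\|_N\qquad(x\in X,\ y\in F_N(t)).
\end{equation}

By (\ref{one}), for all large $t$ with $\ell_t\leq N$ we have
$|x(y_t)|/R_t\leq(R_{t-1}/R_t)\|x\|_{N+1}$. Thus $\|\cdot\|_N$ is
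dominated by the sum of the moduli of a sequence of functionals whose
norms with respect to $\|\cdot\|_{N+1}$ are summable. So $X$ is nuclear
\cite[Chapter~4]{pie}.

The subspace $F^\circ$ is dense in $X$. Indeed, let $x_t\in F^\circ$ be
the composition of $x\in X$ with the orthogonal projection onto
$F_N(t)$. Then $|x_t|_1\leq c_t^2R_t\|x\|_N$ by (\ref{crude}), and for
large $t$
$$
\|x-x_t\|_N\leq\frac{R_t}{R_{t+1}}
\bigl(\|x\|_{N+1}+c_t^2\|x\|_N\bigr)\longrightarrow0.
$$

Now let $T\in L(X)$. Choose $K$ such that $T$ is bounded from
$\|\cdot\|_{K(N)}$ to $\|\cdot\|_N$ for each $N$. Apply
Proposition~\ref{alg}, taking $\tau\geq K(N_0)$. Below, $C$ denotes
constants independent of $t$, and $\rho_t=R_{t+1}$.

Put $M(y\otimes x)=(Tx)(y)$. Under the conditions (\ref{constr}),
$$
|M(y_i\otimes x)|\leq R_s\|Tx\|_N\leq CR_s\|x\|_{K(N)}
\leq C\frac{R_s}{R_{s+1}}|x|_1\leq C\frac{R_t}{R_{t+1}}|x|_1.
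$$
So for $t\geq\tau$, in generation $g$, Lemma~\ref{approx} gives
$A_t\in\A(t)$ with
\begin{equation}\label{near}
|M(y\otimes\hat f)-\langle A_ty,f\rangle|\leq C\rho_t^{-3/4}|y||f|
\qquad(y,f\in F^{g+2}).
\end{equation}
Testing with a letter of level $\nu$ in generation $g+2$ gives
$|\lambda(A_{t+1})-\lambda(A_t)|\leq C\rho_t^{-3/4}$. Hence
$\lambda(A_t)$ converges to some $\lambda\in\K$, and
$|\lambda(A_t)-\lambda|\leq C\rho_t^{-3/4}$.

Choose an orthonormal basis $f_1,f_2,\dots$ of $F$ as follows. First
list a basis of $G(\tau)$. Then, for $t=\tau,\tau+1,\dots$, list a
basis of $G(t+1)\ominus G(t)$, which we call block $t$. By (i) and
(iii) we can arrange that
\begin{equation}\label{tri}
(A_t-\lambda(A_t)I)f_k\in\spann\{f_l:l<k\}\qquad
\text{for $f_k$ in block $t$}.
\end{equation}
Put $W_k=1$ if $f_k\in G(\tau)$, and $W_k=\rho_t^{1/4+i/(4c_t)}$ if
$f_k$ is the $i$th vector of block $t$. In the second case
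$W_k\leq\rho_t^{1/2}$, because $\dim G(t+1)\leq c_t$.

Define $Jx=(x(f_k)/W_k)_k$. Since $G(t+1)\subseteq F_{N_0}(t)$,
estimate (\ref{crude}) shows that $J$ is continuous from $X$ to
$\ell_2$. It is injective, and it has dense range because $J\hat f_l$
is the $l$th unit vector divided by $W_l$. Consider the matrix
$$
S_{kl}=\frac{W_l}{W_k}\bigl(M(f_k\otimes\hat f_l)-\lambda\delta_{kl}\bigr).
$$
Suppose that $f_{\max\{k,l\}}$ lies in block $t$. There are at most
$c_t^2$ such pairs $(k,l)$.

If $l\geq k$, then $\langle(A_t-\lambda(A_t)I)f_k,f_l\rangle=0$, by
(\ref{tri}) and the invariance of $G(t)$. So (\ref{near}) gives
$|S_{kl}|\leq C\rho_t^{-1/4}$.

If $l<k$, then $W_l/W_k\leq\rho_t^{-1/(4c_t)}=(c_tR_t)^{-c_t/4}$. By
(\ref{crude}),
$$
|M(f_k\otimes\hat f_l)|\leq c_tR_t\|T\hat f_l\|_{N_0}\leq Cc_t^2R_t.
$$

In both cases $|S_{kl}|\leq Cc_t^{-4}$. Therefore
$\sum_{k,l}|S_{kl}|<\infty$, and the matrix defines a trace class
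operator $S$. The identity $JT=(\lambda I+S)J$ holds on each
$\hat f_l$, hence on $F^\circ$, and hence on $X$. \qed

\subsection{Proof of Corollary~\ref{cor}}

Let $T\in L(X)$ be hypercyclic, and take $\lambda,S,J$ from
Theorem~\ref{few}. Then $\lambda I+S$ is hypercyclic, so it has no
proper closed invariant subspace of finite codimension \cite{GP}. As
$S$ is compact, it must be quasinilpotent, and then $|\lambda|=1$. By
\cite{shk2}, a unimodular scalar plus a quasinilpotent operator on a
real or complex Banach space is never frequently hypercyclic. Hence $T$
is not frequently hypercyclic.

We next show that every vector with a bounded $T$-orbit lies in the
proper closed subspace $\ker(T-\lambda I)$. This excludes both chaos
and the Kitai Criterion. The argument is the Phragm\'en--Lindel\"of
argument behind a theorem of Atzmon \cite{atz}, which is used for a
similar purpose in \cite{shk}.

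Complexify $\ell_2$ if necessary, and let $\sigma_j$ be the singular
numbers of $S$. The Fredholm determinant of $I-zS$ is identically $1$.
So the standard resolvent estimate \cite[Theorem~V.5.1]{GK} gives, for
every $\varepsilon>0$,
$$
\|(I-zS)^{-1}\|\leq\prod_j(1+|z|\sigma_j)\leq
C_\varepsilon e^{\varepsilon|z|}.
$$
By Cauchy's estimates,
$\|S^n\|\leq C_\varepsilon(e\varepsilon/n)^n$.

Let $x$ have a bounded $T$-orbit, and let $h\in\ell_2$. The entire
function
$$
\varphi(z)=\langle e^{z\lambda^{-1}S}Jx,h\rangle
=e^{-z}\sum_{n\geq0}\frac{(z/\lambda)^n}{n!}\langle JT^nx,h\rangle
$$
satisfies $|\varphi(z)|\leq C_\delta e^{\delta\sqrt{|z|}}$ for every
$\delta>0$, and it is bounded on $[0,\infty)$. By the
Phragm\'en--Lindel\"of theorem it is constant. Thus $SJx=0$, that is,
$Tx=\lambda x$.

Finally, suppose that $T\in L(X)$ is a projection. Then $\lambda I+S$
is a projection as well. Since $S$ is compact, this projection or its
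complement has finite rank. As $J$ is injective, $T$ or $I-T$ has
finite rank. \qed

\section{Concluding remarks}\label{s4}

Like every separable infinite dimensional Fr\'echet space, the space
$X$ of Theorem~\ref{few} carries mixing operators. The preceding proof
shows that none of them has a non-zero orbit tending to $0$. So for
Fr\'echet spaces the chain of general existence theorems stops between
mixing and the Kitai Criterion.

Bonet \cite{bon} asked for a non-normable Fr\'echet space on which
every operator is a scalar plus an operator that maps a neighbourhood
of zero to a bounded set. Theorem~\ref{few} does not assert this, and
its Hilbert norm depends on the operator. It does give the dynamical
consequences that such a nuclear space would have.

Theorems~\ref{pos} and~\ref{few} do not characterize the Fr\'echet
spaces on which the Kitai Criterion can be satisfied. In particular, we
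do not know whether there is a counterexample that is not nuclear. By
Theorem~\ref{pos}, any counterexample has a continuous norm and has no
infinite dimensional normable subspace. If its topology is given by
Hilbertian seminorms, it is a Schwartz space.

\end{document}
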